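\documentclass{amsart}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{prob}[thm]{Problem}

\newcommand{\eqw}{\mathrel{=_{w}}}
\newcommand{\eqb}{\mathrel{=_{\beta}}}
\newcommand{\eqbe}{\mathrel{=_{\beta\eta}}}
\newcommand{\eqG}{\mathrel{=_{G}}}
\newcommand{\neqG}{\mathrel{\neq_{G}}}
\newcommand{\tow}{\mathrel{\rightarrow_{w}}}
\newcommand{\tows}{\mathrel{\rightarrow_{w}^{\ast}}}
\newcommand{\wt}[1]{\langle #1\rangle}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Fld}{\mathbb{F}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\Ring}{\mathcal{R}}
\newcommand{\Free}{\mathcal{F}}
\newcommand{\Alg}{\mathcal{A}}
\newcommand{\Terms}{\mathcal{T}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\vv}{\vec{v}}
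\newcommand{\cc}{\vec{c}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Which birds produce a fixed-point combinator?]{No algorithm can decide which birds produce a fixed-point combinator}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A proper combinator is a constant $X$ with a reduction rule $Xv_{1}\cdots v_{N}\to_{w}t$, where $t$ is an applicative combination of $v_{1},\ldots,v_{N}$.
Smullyan's problem, recently solved by Imamura, asks whether the proper combinators $B$ and $M$ produce a fixed-point combinator.
We prove that the same question for an arbitrary finite set of proper combinators is undecidable.
This holds for weak, $\beta$-- and $\beta\eta$--equivalence alike.
It remains true when all the combinators are non-erasing, all but one of them are fixed, and every term is known to have a fixed point.
Whether every term has a fixed point is undecidable as well.
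The proof uses an invariant which counts the occurrences of a variable with coefficients in a non-commutative ring.
For sets containing $B$, $C$ and $I$, we show that both questions are decided by a greatest common divisor.
\end{abstract}

\maketitle

\section*{Introduction}

Which combinators produce a fixed-point combinator?
Smullyan~\cite{Smu85} posed this question for several of his `birds', which are given by rules such as
\[
Bxyz \tow x(yz), \qquad Cxyz \tow xzy, \qquad Ix \tow x, \qquad Mx \tow xx.
\]
These are \emph{proper} combinators: the right-hand side of each rule is built from the arguments alone.
A set of proper combinators has the \emph{strong fixed-point property} if some closed term $Y$ over it satisfies $Yx = x(Yx)$ for a variable $x$.
It has the \emph{weak fixed-point property} if some term $t$, which may contain $x$, satisfies $t = xt$.

Both properties have been studied one set at a time.
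On the positive side, the kernel strategy of Wos and McCune~\cite{MW91,Wos93} finds fixed-point combinators by automated deduction.
Negative answers are harder to obtain, because infinitely many candidates must be excluded.
The best-known case is $\{B,M\}$, Problem~4 of the TLCA list~\cite{TLCA}.
This set has the weak property, with $t = M(BxM)$.
It also has a \emph{non-standard} fixed-point combinator, that is, a closed term $T$ such that $Tx$ reduces to $x(x(\cdots))$ to any depth~\cite{Sta93}.
McCune and Wos~\cite{MW91} and Statman~\cite{Sta93} excluded a term $Y$ with $Yx \tows x(Yx)$.
Only in 2026 did Imamura~\cite{Ima26a} exclude $Yx \eqw x(Yx)$, by means of an invariant of innermost reduction sequences.
He then showed that no finite model could have given this answer~\cite{Ima26b}.

It is natural to look for a general criterion behind such results, or at least for a kind of invariant which accounts for every negative answer.
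The classical undecidability theorems do not rule this out.
Scott's theorem~\cite[Theorem~6.6.2]{Bar84} would apply if arbitrary closed $\lambda$--terms were allowed as generators, since a computation could then be hidden inside a generator.
A proper combinator, however, is a normal form whose body contains no constant.
Every program has to be supplied to it as an argument, and nothing obliges a candidate $Y$ to supply the intended one.

In this paper we show that there is no general criterion:
\begin{quote}
\emph{The strong and the weak fixed-point property are both undecidable for finite sets of non-erasing proper combinators, under each of weak, $\beta$-- and $\beta\eta$--equivalence.}
\end{quote}
All but one of the combinators can be kept fixed.
Moreover, the strong property remains undecidable among sets which, like $\{B,M\}$, have both the weak property and a non-standard fixed-point combinator.
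It follows that no recursively enumerable supply of invariants or proofs accounts for all negative answers.

Our invariant is a weighted count of variable occurrences.
Given two elements $\ell$ and $r$ of a ring, the \emph{weight} $\wt{t}$ of a term is determined by
\[
\wt{st} = \ell\wt{s} + r\wt{t},
\]
and constants have weight zero.
If $\ell$ is invertible and the two sides of every rule have the same weight, then weights are preserved by $\beta\eta$--conversion.
For suitable $\ell$ and $r$, this excludes all candidates $Y$ at once, whatever programs they contain.

We choose the ring so that \emph{every} conceivable weight is attained by some term.
The two sides of a rule can then be given equal weights by adding surplus copies of its variables.
The surplus accumulates during reduction, but it does no harm if it is placed around a term $\sigma$ which itself reduces to the same surplus placed around $\sigma$.
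We arrange for two terms of this construction to be convertible if a given word $\alpha$ is trivial in a fixed group, and to have independently prescribed weights otherwise.
In the first case there is a fixed-point combinator, and in the second the invariant shows that there is none.

Several ingredients are borrowed.
Linear interpretations of a binary operation are a standard source of counter-models in equational logic; see~\cite[Section~5]{ETP25} for their use over non-commutative rings.
Making a structure collapse when a word is trivial is the idea behind the Adian--Rabin theorem~\cite{Rab58}.
Recursion is obtained by self-application, as in Turing's fixed-point combinator, and the use of terms which catch up with one another by reduction is in the spirit of Plotkin's terms~\cite[Sections~6.1 and~17.3]{Bar84}.
Finally, we use the derivatives of Fox~\cite{Fox53} and a group presentation studied by Collins and Miller~\cite{CM99}.

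Section~\ref{sec:preliminaries} fixes the terminology and the group.
Section~\ref{sec:invariant} introduces weights, proves their invariance, and constructs the ring.
The main theorem is proved in Section~\ref{sec:main}.
In Section~\ref{sec:examples}, we apply the same ideas to familiar combinators and determine exactly which sets containing $B$, $C$ and $I$ have a fixed-point combinator.
Section~\ref{sec:conclusion} describes the limits of the method.

\section{Preliminaries}\label{sec:preliminaries}

\subsection{Terms}

Application is left-associative.
A \emph{pure term in $V$}, where $V$ is a set of variables, is a term built from members of $V$ by application.
We write $t[v_{1}:=s_{1},\ldots,v_{k}:=s_{k}]$ for simultaneous substitution, and we put $x^{0}t := t$ and $x^{k+1}t := x(x^{k}t)$.

A \emph{proper combinator} of arity $N\geq 1$ is a constant $X$ together with a rule
\[
Xv_{1}\cdots v_{N} \tow t_{X},
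\]
where $v_{1},\ldots,v_{N}$ are distinct variables and $t_{X}$ is a pure term in $\{v_{1},\ldots,v_{N}\}$.
The number of occurrences of $v_{i}$ in $t_{X}$ is the \emph{multiplicity} of $v_{i}$.
The combinator is \emph{non-erasing} if no multiplicity is zero.

A \emph{basis} is any set $\Bas$ of proper combinators; combinatory completeness is not assumed.
The set $\Terms_{\Bas}$ consists of the terms built from variables and members of $\Bas$.
A term without variables is \emph{closed}.

\subsection{Equivalences and fixed-point properties}

\emph{Weak reduction} $\tow$ on $\Terms_{\Bas}$ is the closure of the rules under substitution and contexts.
It generates the preorder $\tows$ and the equivalence $\eqw$.
Reading each constant $X$ as the $\lambda$--term $\lambda v_{1}\ldots v_{N}.t_{X}$ gives the further equivalences $\eqb$ and $\eqbe$ on $\Terms_{\Bas}$, and
\[
s \eqw t \implies s \eqb t \implies s \eqbe t.
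\]

\begin{defi}
Let $\approx$ be one of $\eqw$, $\eqb$ and $\eqbe$, and let $x$ be a variable.
\begin{enumerate}
\item A closed term $Y\in\Terms_{\Bas}$ with $Yx \approx x(Yx)$ is a \emph{fixed-point combinator} under $\approx$.
If there is one, $\Bas$ has the \emph{strong fixed-point property} under $\approx$.
\item If $t \approx xt$ for some $t\in\Terms_{\Bas}$, then $\Bas$ has the \emph{weak fixed-point property} under $\approx$.
\item A closed term $T\in\Terms_{\Bas}$ is a \emph{non-standard fixed-point combinator} if, for every $k\in\Nat$, there is a term $t_{k}$ with $Tx \tows x^{k}t_{k}$.
\end{enumerate}
\end{defi}

The strong property implies the weak one.
By substitution for $x$, the weak property gives a fixed point of every term.

\subsection{A group with undecidable word problem}

A group presentation is \emph{aspherical} if the universal cover of its presentation $2$--complex is contractible.
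Apart from the Church--Rosser theorem, the following is the only substantial result which we quote.

\begin{fact}[Collins and Miller~\cite{CM99}]\label{fact:CM}
There is a finite aspherical presentation of a group with undecidable word problem.
\end{fact}

We need it in terms of positive words.
Let $\eps$ denote the empty word.
For a letter $a$ and a word $a_{1}\cdots a_{k}$, the \emph{Fox derivative} is the formal sum of words
\[
\partial_{a}(a_{1}\cdots a_{k}) := \sum_{j\,:\,a_{j}=a} a_{1}\cdots a_{j-1}.
\]

\begin{lem}\label{lem:group}
There are a finite alphabet $\Sigma$ and non-empty words $R_{1},\ldots,R_{m}\in\Sigma^{\ast}$ with the following properties.
\begin{enumerate}
\item The monoid $G$ presented by the generators $\Sigma$ and the relations $R_{i}=\eps$ is a group.
\item The set $\{\alpha\in\Sigma^{\ast} \mid \alpha\eqG\eps\}$ is undecidable.
\item For every field $\Fld$, the following map is injective:
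\[
(\Fld G)^{m}\to(\Fld G)^{\Sigma}, \qquad
(\lambda_{i})_{i}\mapsto\Bigl(\sum_{i}\lambda_{i}\,\partial_{a}R_{i}\Bigr)_{a}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
Take the presentation of Fact~\ref{fact:CM}.
For each generator $a$, add two generators $a',a''$ and the relators $a'a$ and $aa''$.
These are elementary expansions of the $2$--complex.
Then replace $a^{-1}$ by $a'$ in the original relators.
This changes their attaching maps by homotopies in the subcomplex formed by the $1$--skeleton and the new $2$--cells.
Neither step changes the homotopy type, so we obtain an aspherical presentation of the same group whose relators are positive words.

In the monoid with this presentation we have $a' = a'aa'' = a''$.
Every letter is therefore invertible, which gives (1).
The word problem of the original group reduces to the set in (2) by replacing $a^{-1}$ with $a'$.
The map in (3) is the second cellular boundary map of the universal cover, with coefficients in $\Fld$.
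Its kernel is the second homology group of a contractible $2$--complex, and hence is zero.
In particular, no relator is empty.
\end{proof}

We fix $\Sigma$, $R_{1},\ldots,R_{m}$ and $G$ for the rest of the paper.

\section{An invariant}\label{sec:invariant}

In this section, we define the weight of a term and prove that it is invariant under conversion.
We then construct a ring over which weights can be prescribed at will.

\subsection{Weights}

Let $\Ring$ be a ring with unit, not necessarily commutative, and let $\ell,r\in\Ring$.
For a set $V$ of variables, let $\Ring V$ be the free left $\Ring$--module with one generator $\wt{v}$ for each $v\in V$.

\begin{defi}[Weights]
The \emph{weight} $\wt{t}\in\Ring V$ of a term $t$ with variables in $V$ is the generator $\wt{v}$ if $t$ is a variable $v$, and is otherwise given by
\[
\wt{X} := 0 \quad\text{for a constant $X$}, \qquad \wt{st} := \ell\wt{s} + r\wt{t}.
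\]
The coefficient of $\wt{v}$ in $\wt{t}$ is denoted by $\wt{t}_{v}$.
\end{defi}

Thus $\wt{t}_{v}$ is the sum, over all occurrences of $v$ in $t$, of the word in $\ell$ and $r$ which describes the path from the root to the occurrence.
Induction on $t$ gives
\begin{equation}\label{eq:substitution}
\wt{t[v:=s]} = \wt{t} + \wt{t}_{v}\bigl(\wt{s}-\wt{v}\bigr).
\end{equation}

\begin{defi}[Balanced combinators]
A proper combinator $X$ is \emph{balanced} over $(\Ring,\ell,r)$ if $\wt{Xv_{1}\cdots v_{N}} = \wt{t_{X}}$.
Equivalently, $\wt{t_{X}}_{v_{i}} = \ell^{N-i}r$ for $1\leq i\leq N$.
\end{defi}

\begin{thm}[Invariance]\label{thm:invariance}
Suppose that $\ell$ is invertible and that every member of $\Bas$ is balanced.
Then, for all $s,t\in\Terms_{\Bas}$,
\[
s \eqbe t \implies \wt{s} = \wt{t}.
\]
\end{thm}

\begin{proof}
Extend weights to $\lambda$--terms by
\[
\wt{\lambda v.P} := \ell^{-1}\bigl(\wt{P} - \wt{P}_{v}\wt{v}\bigr).
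\]
Only free variables have non-zero coefficients.
In particular, closed $\lambda$--terms have weight zero, so a term and its $\lambda$--interpretation have the same weight.
Equation~\eqref{eq:substitution} continues to hold for capture-avoiding substitution.

Call a $\lambda$--term \emph{balanced} if $\wt{P}_{v}=r$ for each of its subterms $\lambda v.P$.
If $X$ is a balanced combinator, then
\[
\wt{\lambda v_{i+1}\ldots v_{N}.t_{X}}_{v_{i}} = \ell^{-(N-i)}\ell^{N-i}r = r.
\]
Hence the $\lambda$--interpretation of every term in $\Terms_{\Bas}$ is balanced.

Consider a redex in a balanced $\lambda$--term.
For a $\beta$--redex, \eqref{eq:substitution} gives
\[
\wt{(\lambda v.P)Q} = \wt{P} - r\wt{v} + r\wt{Q} = \wt{P[v:=Q]}.
\]
For an $\eta$--redex, we have $\wt{\lambda v.Pv} = \ell^{-1}\ell\wt{P} = \wt{P}$.
Contracting the redex therefore preserves the weight of every subterm which contains it.
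In particular, the abstractions enclosing the redex still satisfy the balance condition.
So do the abstractions inside $P[v:=Q]$: each is either a copy of an abstraction in $Q$, or has the form $\lambda v'.P'[v:=Q]$ with $v'$ not free in $Q$, in which case $\wt{P'[v:=Q]}_{v'} = \wt{P'}_{v'}$.
All other abstractions in the reduct are unchanged.

Thus $\beta\eta$--reduction preserves both balance and weight.
By the Church--Rosser theorem, $s$ and $t$ have a common reduct, and the conclusion follows.
\end{proof}

\begin{cor}\label{cor:obstruction}
Assume the hypotheses of Theorem~\ref{thm:invariance}.
\begin{enumerate}
\item If $\Bas$ has the weak fixed-point property under $\eqbe$, then $1-r$ has a right inverse.
\item If $\Bas$ has the strong fixed-point property under $\eqbe$, then $r = \ell + r^{2}$.
\end{enumerate}
\end{cor}

\begin{proof}
If $t \eqbe xt$, then $\wt{t}_{x} = \ell + r\wt{t}_{x}$, so $(1-r)\wt{t}_{x}\ell^{-1} = 1$.
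If $t = Yx$ with $Y$ closed, then $\wt{t}_{x} = r$.
\end{proof}

\subsection{A ring in which every weight occurs}\label{sec:ring}

Let $\Fld$ be either $\Fld_{2}$ or $\Fld_{4}$, and let $\zeta$ generate its multiplicative group.
Thus $\zeta^{3}=1$, and $\zeta=1$ exactly when $\Fld=\Fld_{2}$.
From here to the end of Section~\ref{sec:main}, all rings have characteristic $2$, so signs may be ignored.

Let $\Xi$ be a finite set and let $\Free$ be the free associative $\Fld$--algebra on $\Xi$.
Choose a power of two $n\geq|\Xi|+3$, and let $\Ring$ be the ring of $n\times n$ matrices over $\Free$.
Rows and columns are indexed modulo $n$, and elements of $\Free$ are identified with scalar matrices.
Let $\ee_{i}$ be the $i$--th unit column, and let $\gamma$ be the permutation matrix with $\gamma\ee_{i}=\ee_{i+1}$.
Note that $\gamma$ commutes with every element of $\Free$.

Let $p = (p_{0},\ldots,p_{n-1})$ be the row in which $p_{1},\ldots,p_{|\Xi|}$ are the members of $\Xi$, the entry $p_{n-2}$ is $1+\sum_{\xi\in\Xi}\xi$, and all other entries are zero.
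Then
\[
p_{0} = p_{n-1} = 0, \qquad \sum_{i}p_{i} = 1.
\]
Put
\[
\nu := \ee_{0}p, \qquad \ell := 1+\nu, \qquad r := \zeta\gamma.
\]
Since $p_{0}=0$, we have $\nu^{2}=0$ and $\ell^{2}=1$.
Since $r^{3n}=1$, both $\ell$ and $r$ are invertible.
As $n$ is a power of two, $(1+r)^{n} = 1+\zeta^{n}$.
Therefore
\begin{equation}\label{eq:dichotomy}
\text{$1+r$ is nilpotent if $\Fld=\Fld_{2}$, and invertible if $\Fld=\Fld_{4}$.}
\end{equation}

\begin{lem}\label{lem:generation}
The ring $\Ring$ is generated by $\ell$ and $r$, and $1+\ell+r$ is invertible.
\end{lem}

\begin{proof}
Let $\Ring'$ be the subring generated by $\ell$ and $r$.
It contains $r^{n}=\zeta^{n}$, which generates $\Fld$.
It therefore contains $\gamma$, $\nu$ and all the products
\[
\gamma^{i}\nu\gamma^{j_{1}}\nu\cdots\gamma^{j_{k}}\nu\gamma^{-j}
= \ee_{i}\,p_{j_{1}}\cdots p_{j_{k}}\,p\gamma^{-j} \qquad (k\geq 0).
\]
Hence $\ee_{i}\,\varphi\,p\gamma^{-j}\in\Ring'$ for all $\varphi\in\Free$ and all $i,j$.
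Summing such elements shows that $\Ring\Pi\subseteq\Ring'$, where $\Pi$ is the matrix whose $j$--th row is $p\gamma^{-j}$.

We have $\Pi = \sum_{i}p_{i}\gamma^{-i}$.
Since $\sum_{i}p_{i}=1$, we can write $\Pi = 1+(1+\gamma)\Pi'$, where $\Pi'$ is a polynomial in $\gamma$ with coefficients in $\Free$.
The element $1+\gamma$ commutes with $\Pi'$ and satisfies $(1+\gamma)^{n}=0$.
Thus $\Pi$ is invertible, and $\Ring'=\Ring$.

Finally, $1+\ell+r = r+\nu = r(1+\zeta^{-1}\ee_{n-1}p)$.
This is invertible, because $p_{n-1}=0$ implies $(\ee_{n-1}p)^{2}=0$.
\end{proof}

\begin{thm}[Realisation]\label{thm:realisation}
Let $V$ be a non-empty finite set of variables.
Every element of $\Ring V$ is the weight of a pure term in $V$ in which all members of $V$ occur.
\end{thm}

\begin{proof}
Fix $f\in V$ and put
\[
\mathcal{D} := \{\wt{t}+\wt{f} \mid \text{$t$ is a pure term in $V$}\}.
\]
Let $t,t'$ be pure terms in $V$ and let $i\in\{0,1\}$.
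Consider the term
\[
t_{0}\bigl(t_{1}(\cdots(t_{6n-1}\,t')\cdots)\bigr),
\]
where $t_{i}:=t$ and $t_{j}:=f$ for $j\neq i$.
Since $r^{3n}=1$, we have $\sum_{j<6n}r^{j}=0$, so this term has weight
\[
\sum_{j<6n}r^{j}\ell\wt{t_{j}} + r^{6n}\wt{t'} = r^{i}\ell\bigl(\wt{t}+\wt{f}\bigr)+\wt{t'}.
\]
Consequently, if $\mu,\mu'\in\mathcal{D}$, then $\ell\mu+\mu'$ and $r\ell\mu+\mu'$ belong to $\mathcal{D}$.
Since $0\in\mathcal{D}$ and $\ell^{2}=1$, the set $\mathcal{D}$ is closed under addition and under left multiplication by $\ell$ and by $r$.
By Lemma~\ref{lem:generation}, it is a submodule of $\Ring V$.

This submodule contains $\wt{ff}+\wt{f} = (1+\ell+r)\wt{f}$, and hence $\wt{f}$, again by Lemma~\ref{lem:generation}.
It also contains $\wt{v}+\wt{f}$ for every $v\in V$.
Thus $\mathcal{D}=\Ring V$, and every $\mu\in\Ring V$ is the weight of a pure term in $V$.

To make every variable occur, choose fresh variables $v',v''$ for each $v\in V$, and take a pure term of weight $\mu+\sum_{v\in V}(\wt{v'}+\wt{v''})$.
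The fresh variables occur in it, since their coefficients are non-zero.
Replacing both $v'$ and $v''$ by $v$ gives a term of weight $\mu$.
\end{proof}

\section{Main result}\label{sec:main}

We can now state and prove the main theorem.

\begin{thm}\label{thm:main}
For each of the two statements below, there are a finite basis $\Bas_{0}$ of non-erasing proper combinators and a computable family $(X_{\alpha})_{\alpha\in\Sigma^{\ast}}$ of non-erasing proper combinators of a fixed arity such that the statement holds for all the bases $\Bas_{\alpha}:=\Bas_{0}\cup\{X_{\alpha}\}$.
\begin{enumerate}
\item If $\alpha\eqG\eps$, then $\Bas_{\alpha}$ has a fixed-point combinator under $\eqw$.
Otherwise, no $t\in\Terms_{\Bas_{\alpha}}$ satisfies $t\eqbe xt$.
\item If $\alpha\eqG\eps$, then $\Bas_{\alpha}$ has a fixed-point combinator under $\eqw$.
Otherwise, it has none under $\eqbe$.
In both cases, $\Bas_{\alpha}$ has the weak fixed-point property under $\eqw$ and a non-standard fixed-point combinator.
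\end{enumerate}
\end{thm}

\subsection{Some structural lemmas}\label{sec:structural}

This subsection applies to both choices of $\Fld$.
We use the ring $\Ring$ of Section~\ref{sec:ring} for the set
\[
\Xi := \Sigma\sqcup\{c_{a,j} \mid a\in\Sigma,\ 1\leq j\leq m\}\sqcup\{b,d\}.
\]
Words over $\Sigma$ and their Fox derivatives are then elements of $\Free$.

\begin{lem}\label{lem:representation}
Suppose that $\alpha\neqG\eps$.
Then there is a homomorphism from $\Free$ to a non-zero $\Fld$--algebra $\Alg_{\alpha}$ under which the following equations hold:
\begin{align}
R_{i} &= 1 && (1\leq i\leq m), \label{eq:R1}\\
\textstyle\sum_{a\in\Sigma}(\partial_{a}R_{i})\,c_{a,j} &= \delta_{ij} && (1\leq i,j\leq m), \label{eq:R2}\\
bd = 1, \qquad b\alpha d &= 0. \label{eq:R3}
\end{align}
Here $\delta_{ij}$ is the Kronecker symbol.
\end{lem}

\begin{proof}
Let $U$ be the vector space of all functions $G\times\Nat\to\Fld$, and let $\Alg_{\alpha}$ be the algebra of its linear endomorphisms.
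The group $G$ acts on $U$ from the left by $(gf)(h,k):=f(hg,k)$.
This interprets the letters of $\Sigma$ and gives \eqref{eq:R1}.

The space $U$ is the dual of a direct sum of countably many copies of $\Fld G$, and each $\lambda\in\Fld G$ acts on $U$ as the transpose of right multiplication by $\lambda$.
The transpose of an injective linear map is surjective.
Hence, by Lemma~\ref{lem:group}(3), the map
\[
U^{\Sigma}\to U^{m}, \qquad (f_{a})_{a}\mapsto\Bigl(\sum_{a}(\partial_{a}R_{i})f_{a}\Bigr)_{i}
\]
is surjective.
Choose an $\Fld$--linear right inverse, and interpret the $c_{a,j}$ as its components.
This gives \eqref{eq:R2}.

Finally, choose a bijection $\iota\colon\Nat\to G\times\Nat$, and put
\[
(df)(h,k) := \begin{cases} f(\iota(k)), & h=1,\\ 0, & h\neq 1,\end{cases}
\qquad
(bf)(\iota(k)) := f(1,k).
\]
Then $(bgdf)(\iota(k)) = (df)(g,k)$ for every $g\in G$.
Since $\alpha\neq 1$ in $G$, this gives \eqref{eq:R3}.
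\end{proof}

For $\alpha\neqG\eps$, let $\Ring_{\alpha}$ be the ring of $n\times n$ matrices over $\Alg_{\alpha}$.
The homomorphism of Lemma~\ref{lem:representation} extends entrywise to $\Ring\to\Ring_{\alpha}$, and we use the same names for elements of $\Ring$ and their images.
Weights over $\Ring_{\alpha}$ are the images of weights over $\Ring$.
Theorem~\ref{thm:realisation} will be applied only over $\Ring$, finitely many times, and to weights which do not depend on $\alpha$.

We next represent the group $G$ by terms.
Fix variables $u_{1},\ldots,u_{m},s$.
For pure terms $P,Q$ in these variables, put
\[
P\circ Q := P[s:=Q].
\]
This operation is associative and has the unit $s$.
Write $\wt{P} = h(P)\wt{s}+\wt{P}^{\circ}$, where $h(P):=\wt{P}_{s}$.
By \eqref{eq:substitution},
\begin{equation}\label{eq:composition}
h(P\circ Q) = h(P)h(Q), \qquad \wt{P\circ Q}^{\circ} = \wt{P}^{\circ}+h(P)\wt{Q}^{\circ}.
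\end{equation}

For $1\leq i\leq m$, put
\[
\Gamma_{i} := u_{i}u_{1}\cdots u_{m}s, \qquad \kappa_{i} := r^{i-1}\ell^{m+1}\wt{u_{i}},
\]
and let $\Gamma := \Gamma_{1}\circ\cdots\circ\Gamma_{m}$.
Then $h(\Gamma_{i})=r$, and $h(\Gamma)=r^{m}$ is invertible.
By Theorem~\ref{thm:realisation} and \eqref{eq:composition}, we can choose, for each $a\in\Sigma$, a pure term $A_{a}$ containing $s$ such that
\[
h(\Gamma\circ A_{a}) = a, \qquad \wt{\Gamma\circ A_{a}}^{\circ} = \sum_{j=1}^{m}c_{a,j}\kappa_{j}.
\]
For a word $\omega=a_{1}\cdots a_{k}$, define
\[
\Phi_{\omega} := (\Gamma\circ A_{a_{1}})\circ\cdots\circ(\Gamma\circ A_{a_{k}})\circ\Gamma.
\]
In particular, $\Phi_{\eps}=\Gamma$.
Repeated use of \eqref{eq:composition} gives
\begin{equation}\label{eq:word-weight}
h(\Phi_{\omega}) = \omega r^{m}, \qquad
\wt{\Phi_{\omega}}^{\circ} = \sum_{j=1}^{m}\sum_{a\in\Sigma}(\partial_{a}\omega)\,c_{a,j}\kappa_{j}+\omega\wt{\Gamma}^{\circ}.
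\end{equation}

\begin{defi}[The combinators $L_{i}$]
For $R_{i}=a_{1}\cdots a_{k}$, put
\[
\Lambda_{i} := (\Gamma_{i}\circ\cdots\circ\Gamma_{m})\circ A_{a_{1}}\circ\Gamma\circ\cdots\circ\Gamma\circ A_{a_{k}}\circ(\Gamma_{1}\circ\cdots\circ\Gamma_{i}).
\]
Let $L_{i}$ be the proper combinator with the rule
\[
L_{i}u_{1}\cdots u_{m}s \tow \Lambda_{i}.
\]
For any term $t$, we write $t^{L} := t[u_{1}:=L_{1},\ldots,u_{m}:=L_{m}]$.
\end{defi}

Each $L_{i}$ is non-erasing.
With $\Gamma_{<i}:=\Gamma_{1}\circ\cdots\circ\Gamma_{i-1}$ and $\Gamma_{>i}:=\Gamma_{i+1}\circ\cdots\circ\Gamma_{m}$, the definition of $\Lambda_{i}$ gives
\begin{equation}\label{eq:factorisation}
\Gamma = \Gamma_{<i}\circ\Gamma_{i}\circ\Gamma_{>i}, \qquad
\Phi_{R_{i}} = \Gamma_{<i}\circ\Lambda_{i}\circ\Gamma_{>i}.
\end{equation}

\begin{lem}\label{lem:trivial-word}
If $\alpha\eqG\eps$, then $\Phi_{\alpha}^{L}\eqw\Phi_{\eps}^{L}$.
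\end{lem}

\begin{proof}
The rule for $L_{i}$ gives $\Gamma_{i}^{L}\tow\Lambda_{i}^{L}$, so $\Gamma^{L}\tows\Phi_{R_{i}}^{L}$ by \eqref{eq:factorisation}.
For any words $\omega$ and $\omega'$, there are pure terms $P$ and $Q$ such that
\[
\Phi_{\omega\omega'} = P\circ\Gamma\circ Q, \qquad
\Phi_{\omega R_{i}\omega'} = P\circ\Phi_{R_{i}}\circ Q.
\]
Hence $\Phi_{\omega\omega'}^{L}\tows\Phi_{\omega R_{i}\omega'}^{L}$.
By the definition of the monoid $G$, the word $\alpha$ is obtained from $\eps$ by inserting and deleting the words $R_{i}$.
\end{proof}

\begin{lem}\label{lem:L-balanced}
If $\alpha\neqG\eps$, then $L_{1},\ldots,L_{m}$ are balanced over $\Ring_{\alpha}$.
\end{lem}

\begin{proof}
We compute over $\Ring_{\alpha}$.
By \eqref{eq:word-weight}, \eqref{eq:R1} and \eqref{eq:R2},
\[
h(\Phi_{R_{i}}) = h(\Gamma), \qquad \wt{\Phi_{R_{i}}}^{\circ} = \kappa_{i}+\wt{\Gamma}^{\circ}.
\]
Apply \eqref{eq:composition} to the two factorisations in \eqref{eq:factorisation}.
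Since $h(\Gamma_{<i})=r^{i-1}$ and $h(\Gamma_{>i})=r^{m-i}$ are invertible, the first equation gives $h(\Lambda_{i})=h(\Gamma_{i})$.
The second then gives $r^{i-1}\bigl(\wt{\Lambda_{i}}^{\circ}+\wt{\Gamma_{i}}^{\circ}\bigr)=\kappa_{i}$.
Therefore
\[
\wt{\Lambda_{i}} = \wt{\Gamma_{i}}+\ell^{m+1}\wt{u_{i}}.
\]
The last summand cancels the contribution of the head occurrence of $u_{i}$ in $\Gamma_{i}$, so the right-hand side is $\wt{L_{i}u_{1}\cdots u_{m}s}$.
\end{proof}

This is the purpose of asphericity.
A self-reproducing combinator has to obtain a new copy of its own head from one of its arguments, and equation~\eqref{eq:R2} compensates for that extra occurrence.

The next lemma contains everything else that we need from the group.

\begin{lem}[Switching]\label{lem:switch}
Let $V$ be a finite set of variables containing $u_{1},\ldots,u_{m}$, and let $\mu,\mu'\in\Ring V$.
There is a computable family $(T_{\omega})_{\omega\in\Sigma^{\ast}}$ of pure terms in $V$, each containing all members of $V$, such that the following hold for every $\alpha\in\Sigma^{\ast}$.
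\begin{enumerate}
\item If $\alpha\eqG\eps$, then $T_{\alpha}^{L}\eqw T_{\eps}^{L}$.
\item If $\alpha\neqG\eps$, then $\wt{T_{\eps}}=\mu$ and $\wt{T_{\alpha}}=\mu'$ over $\Ring_{\alpha}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_{1},y_{2}$ be fresh variables.
By Theorem~\ref{thm:realisation}, choose pure terms $P$ and $O$ in $V$, and a pure term $H$ in $V\cup\{y_{1},y_{2}\}$ containing all these variables, such that
\[
\wt{P} = d(\mu+\mu'), \qquad \wt{O} = 0, \qquad
\wt{H} = \mu'+br^{-m}\bigl(\wt{y_{1}}+\wt{y_{2}}\bigr).
\]
Put
\[
T_{\omega} := H\bigl[\,y_{1}:=\Phi_{\omega}[s:=P],\ y_{2}:=\Phi_{\omega}[s:=O]\,\bigr].
\]
This term is assembled from finitely many fixed terms according to the letters of $\omega$, so the family is computable.
Assertion (1) follows from Lemma~\ref{lem:trivial-word}.

In the weight of $T_{\omega}$, the two copies of $\wt{\Phi_{\omega}}^{\circ}$ cancel.
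Since $\omega$ commutes with $r$, equation~\eqref{eq:word-weight} gives
\[
\wt{T_{\omega}} = \mu'+br^{-m}\,\omega r^{m}\wt{P} = \mu'+b\omega d\,(\mu+\mu').
\]
Assertion (2) now follows from \eqref{eq:R3}.
\end{proof}

\subsection{Proof of the theorem}

In both parts, the basis is
\[
\Bas_{\alpha} = \{L_{1},\ldots,L_{m},E,Z,J\}.
\]
The combinator $E$ emits one $x$ and adds a surplus to its last argument, $Z$ provides a term which absorbs this surplus, and $J$ starts the computation.
We use further variables $u_{E},u_{Z},y,z$ and the abbreviations
\[
\vv := u_{1},\ldots,u_{m},u_{E},u_{Z}, \qquad \cc := L_{1},\ldots,L_{m},E,Z.
\]
For example, $E\vv z$ stands for $Eu_{1}\cdots u_{m}u_{E}u_{Z}z$.
For a term $t$, put $\overline{t} := t[\vv:=\cc,\ z:=x]$.
This is a substitution instance of $t^{L}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
Take $\Fld=\Fld_{2}$, and consider the rules
\begin{align*}
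Z\vv zs &\tow K_{\eps}[y:=u_{Z}\vv zs], \\
E\vv zy &\tow z\,(u_{E}\vv z K_{\alpha}), \\
J\vv z &\tow u_{E}\vv z\,(u_{Z}\vv zQ).
\end{align*}
Here $(K_{\omega})_{\omega}$ is the family given by Lemma~\ref{lem:switch} for $V=\{\vv,z,y\}$ and the weights $\mu,\mu'$ determined by
\begin{align}
\mu &= \wt{y}+\ell^{m+4}\wt{u_{Z}}, \label{eq:Z1}\\
\wt{E\vv zy} &= \ell\wt{z}+r\ell\wt{u_{E}\vv z}+r^{2}\mu'. \label{eq:E1}
\end{align}
The term $Q$ is a pure term in $\{\vv,z\}$ such that
\begin{equation}\label{eq:J1}
\wt{J\vv z} = \ell\wt{u_{E}\vv z}+r\ell\wt{u_{Z}\vv z}+r^{2}\wt{Q}.
\end{equation}
The last two equations can be solved for $\mu'$ and $\wt{Q}$ because $r$ is invertible, and $Q$ then exists by Theorem~\ref{thm:realisation}.
Since constants have weight zero, none of these equations depends on $\alpha$.
The three combinators are proper and non-erasing, and only $E$ depends on $\alpha$.
We take $X_{\alpha}:=E$.

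Suppose first that $\alpha\eqG\eps$.
Put $\sigma := Z\cc x\overline{Q}$ and $t := E\cc x\sigma$.
By the rule for $Z$ and Lemma~\ref{lem:switch}(1),
\[
\sigma \tow \overline{K_{\eps}}[y:=\sigma] \eqw \overline{K_{\alpha}}[y:=\sigma].
\]
Hence
\[
t \tow x\bigl(E\cc x\,\overline{K_{\alpha}}[y:=\sigma]\bigr) \eqw x(E\cc x\sigma) = xt.
\]
The closed term $Y:=J\cc$ satisfies $Yx\tow t$, so $Yx\eqw x(Yx)$.

Now suppose that $\alpha\neqG\eps$, and compute over $\Ring_{\alpha}$.
By Lemma~\ref{lem:switch}(2), we have $\wt{K_{\eps}}=\mu$ and $\wt{K_{\alpha}}=\mu'$.
By \eqref{eq:Z1} and \eqref{eq:substitution}, the right-hand side of the rule for $Z$ has weight
\[
\wt{u_{Z}\vv zs}+\ell^{m+4}\wt{u_{Z}} = \wt{Z\vv zs}.
\]
Thus $Z$ is balanced.
So are $E$ and $J$, by \eqref{eq:E1} and \eqref{eq:J1}, and so are $L_{1},\ldots,L_{m}$, by Lemma~\ref{lem:L-balanced}.
By \eqref{eq:dichotomy}, the element $1-r$ of the non-zero ring $\Ring_{\alpha}$ is nilpotent, so it has no right inverse.
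Corollary~\ref{cor:obstruction}(1) shows that no term $t$ satisfies $t\eqbe xt$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
Take $\Fld=\Fld_{4}$, and consider the rules
\begin{align*}
Z\vv zs &\tow K[y:=u_{Z}\vv zs], \\
E\vv zy &\tow z\,\bigl(u_{E}\vv z\,K[s:=Q_{\eps}]\bigr), \\
J\vv z &\tow u_{E}\vv z\,(u_{Z}\vv zQ_{\alpha}).
\end{align*}
Here $K$ is a pure term in $\{\vv,z,s,y\}$, containing all these variables, such that
\begin{equation}\label{eq:Z2}
\wt{K} = r^{-1}\wt{y}+r^{-1}\wt{u_{Z}\vv zs}+\wt{Z\vv zs}.
\end{equation}
Collecting the coefficients of $\wt{s}$, we can write
\[
\wt{K} = r^{-1}\wt{y}+(1+r)\wt{s}+\kappa, \qquad\text{where } \kappa\in\Ring\{\vv,z\}.
\]
The family $(Q_{\omega})_{\omega}$ is given by Lemma~\ref{lem:switch} for $V=\{\vv,z\}$ and the weights $\mu,\mu'$ determined by
\begin{align}
\ell\wt{E\vv z} &= \ell\wt{z}+r\ell\wt{u_{E}\vv z}+r^{2}\kappa+r^{2}(1+r)\mu, \label{eq:E2}\\
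\wt{J\vv z} &= \ell\wt{u_{E}\vv z}+r\ell\wt{u_{Z}\vv z}+r^{2}\mu'. \label{eq:J2}
\end{align}
Equation~\eqref{eq:E2} can be solved because $1+r$ is now invertible, by \eqref{eq:dichotomy}.
The three combinators are proper and non-erasing, and only $J$ depends on $\alpha$.
We take $X_{\alpha}:=J$.

Put $\sigma := Z\cc x\overline{Q_{\eps}}$ and $t := E\cc x\sigma$.
The rules for $Z$ and $E$ give
\[
\sigma \tow \sigma', \qquad t \tow x(E\cc x\sigma'), \qquad\text{where } \sigma' := \overline{K}[s:=\overline{Q_{\eps}},\ y:=\sigma].
\]
Hence $t\eqw xt$ for every $\alpha$.
Moreover, the closed term $Y:=J\cc$ satisfies
\[
Yx \tow E\cc x\,(Z\cc x\overline{Q_{\alpha}}),
\]
and every term of the form $E\cc x\tau$ reduces to one of the form $x(E\cc x\tau')$.
Thus $Y$ is a non-standard fixed-point combinator for every $\alpha$.

If $\alpha\eqG\eps$, then $Yx\eqw t$ by Lemma~\ref{lem:switch}(1), so $Yx\eqw x(Yx)$.

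Suppose that $\alpha\neqG\eps$, and compute over $\Ring_{\alpha}$, where $\wt{Q_{\eps}}=\mu$ and $\wt{Q_{\alpha}}=\mu'$.
The combinator $Z$ is balanced by \eqref{eq:Z2} and \eqref{eq:substitution}, and $J$ is balanced by \eqref{eq:J2}.
By \eqref{eq:E2}, the right-hand side of the rule for $E$ has weight
\begin{align*}
&\ell\wt{z}+r\ell\wt{u_{E}\vv z}+r^{2}\bigl(r^{-1}\wt{y}+(1+r)\mu+\kappa\bigr) \\
&\qquad= \ell\wt{E\vv z}+r\wt{y} = \wt{E\vv zy}.
\end{align*}
Together with Lemma~\ref{lem:L-balanced}, this shows that every member of $\Bas_{\alpha}$ is balanced.
In row $1$ and column $0$, the matrix $r$ has the entry $\zeta\neq 0$, whereas $\ell$ and $r^{2}$ have the entry $0$.
Hence $r\neq\ell+r^{2}$, and Corollary~\ref{cor:obstruction}(2) shows that there is no fixed-point combinator under $\eqbe$.
\end{proof}

\begin{cor}\label{cor:undecidable}
Under each of $\eqw$, $\eqb$ and $\eqbe$, the strong and the weak fixed-point property are undecidable for finite bases of non-erasing proper combinators.
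The strong property remains undecidable among those bases which have the weak property and a non-standard fixed-point combinator.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:main} with Lemma~\ref{lem:group}(2) and the implications between the three equivalences.
\end{proof}

\begin{cor}\label{cor:no-method}
Under each of the three equivalences, the finite bases without a fixed-point combinator do not form a recursively enumerable set.
In particular, if ZFC is consistent, some finite basis has no fixed-point combinator although ZFC does not prove this.
\end{cor}

\begin{proof}
The finite bases with a fixed-point combinator can be enumerated by searching through terms and conversions.
By Corollary~\ref{cor:undecidable}, their complement cannot be enumerated.
Any particular conversion can be verified in ZFC.
If ZFC is consistent, the bases for which it proves the absence of a fixed-point combinator therefore form a recursively enumerable subset of this complement.
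\end{proof}

\section{Examples}\label{sec:examples}

We now apply weights and the absorption of surplus to some familiar combinators.

\subsection{The bluebird and the mockingbird}

The rule $Mx\tow xx$ is balanced only if $r=\ell+r$, that is, only if $\ell=0$.
Theorem~\ref{thm:invariance} therefore gives no information about a basis containing $M$.
Imamura's trace invariant~\cite{Ima26a} detects an obstruction which weights cannot see.

\subsection{Counting modulo an integer}

Over $\mathbb{Z}/g\mathbb{Z}$ with $\ell=r=1$, a combinator is balanced exactly when all its multiplicities are congruent to $1$ modulo $g$.
Consider the rules
\[
M_{3}x \tow xxx, \qquad M_{4}x \tow xxxx.
\]
Taking $g=2$ and $g=3$ in Corollary~\ref{cor:obstruction}(1) shows that neither $\{B,C,I,M_{3}\}$ nor $\{B,C,I,M_{4}\}$ has the weak fixed-point property.
In their union, no term $Y$ satisfies $Yx\tows x(Yx)$, since each contraction increases the number of occurrences of $x$ either by $0$ or by at least $2$.
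Nevertheless, the union has a fixed-point combinator, as the next theorem shows.

\subsection{Bases containing \texorpdfstring{$B$, $C$ and $I$}{B, C and I}}

For these bases, one duplicating rule and the absence of a modular obstruction suffice.

\begin{thm}\label{thm:BCI}
Let $\Bas$ be a basis containing $B$, $C$ and $I$, and let $\mathcal{M}$ be the set of multiplicities occurring in its rules.
The following are equivalent.
\begin{enumerate}
\item $\Bas$ has the strong fixed-point property under $\eqw$.
\item $\Bas$ has the weak fixed-point property under $\eqbe$.
\item Some member of $\mathcal{M}$ is at least $2$, and $\gcd\{k-1 \mid k\in\mathcal{M}\}=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (1) implies (2).
Suppose that (3) fails.
If all multiplicities are at most $1$, every term has a $\beta\eta$--normal form $P$, and $P$ differs from the normal form $xP$.
Otherwise the greatest common divisor is some $g\geq 2$, and Corollary~\ref{cor:obstruction}(1) applies over $\mathbb{Z}/g\mathbb{Z}$.
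In both cases (2) fails.

Assume (3).
We use the usual abstraction of a variable $y$ which occurs exactly once: $\lambda^{\ast}y.y:=I$, and $\lambda^{\ast}y.st$ is $C(\lambda^{\ast}y.s)t$ or $Bs(\lambda^{\ast}y.t)$, according as $y$ occurs in $s$ or in $t$.
It satisfies $(\lambda^{\ast}y.t)y\tows t$ and preserves the number of occurrences of every other variable.

Call $k\in\Nat$ \emph{available} if there is a closed term $D_{k}$ with $D_{k}fz\tows fz\cdots z$, where $z$ is repeated $k$ times.
The number $1$ is available, with $D_{1}=I$.
If $k$ is available, then a variable $z$ occurring $k$ times in $t$ can be abstracted in the same sense: rename its occurrences to $z_{1},\ldots,z_{k}$, obtaining $t'$, and take $D_{k}(\lambda^{\ast}z_{1}\ldots z_{k}.t')$.

We first show that every $k\in\mathcal{M}$ is available.
Let $v$ have multiplicity $k$ in the rule for $X$, let $N$ be the number of leaves of $t_{X}$, and put
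\[
P := \lambda^{\ast}y_{0}y_{1}\ldots y_{N}e.\,ey_{0}y_{1}\cdots y_{N}.
\]
For a pure term $t$ in the variables of this rule, let $\widetilde{t}$ be obtained by substituting $Pz$ for $v$ and $PI$ for the other variables.
By induction on the subterms $t$ of $t_{X}$, we construct closed terms $\Delta_{t}$ such that $\Delta_{t}\,\widetilde{t}\,f\tows fz\cdots z$, with one $z$ for each occurrence of $v$ in $t$.
Write $t=v't_{1}\cdots t_{j}$, where $v'$ is a variable.
Let $f'$ be $fy_{0}$ if $v'=v$, and $y_{0}f$ otherwise.
Put
\begin{align*}
F &:= \Delta_{t_{j}}y_{j}\bigl(\cdots(\Delta_{t_{1}}y_{1}f')\cdots\bigr), \\
F' &:= \lambda^{\ast}y_{0}\ldots y_{N}.\,y_{j+1}\bigl(\cdots(y_{N}F)\cdots\bigr), \\
\Delta_{t} &:= \lambda^{\ast}yf.\,y\underbrace{I\cdots I}_{N-j}F'.
\end{align*}
Then $\Delta_{t}\,\widetilde{t}\,f$ reduces to the instance of $F$ in which $y_{i}$ is $\widetilde{t_{i}}$ for $1\leq i\leq j$, and $y_{0}$ is $z$ or $I$, according as $v'=v$ or not.
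The induction hypothesis gives the required reduction.
We can now take
\[
D_{k} := \lambda^{\ast}fz.\,\Delta_{t_{X}}\bigl(X(PI)\cdots(Pz)\cdots(PI)\bigr)f,
\]
where $Pz$ stands in the position of $v$.

If $k\geq 1$ and $k'$ are available, then so is $k+k'-1$.
To see this, abstract $z$ and then $f$ from $D_{k'}(fz\cdots z)z$, where the bracket contains $k-1$ copies of $z$.
By (3), every sufficiently large integer is a sum of numbers $k-1$ with $k\in\mathcal{M}$.
Adding the positive summands first, we find an integer $k_{0}\geq 1$ such that every $k>k_{0}$ is available.

Let $q$ be a pure term containing each of the variables $u,v,z$ exactly $k_{0}$ times, and no other variable.
On the right-hand sides below, every variable occurs either once or more than $k_{0}$ times.
Hence there are closed terms $E$, $Z$ and $J$ such that
\begin{align*}
Zuvz &\tows q\,(vuvz), \\
Euvzy &\tows z\,\bigl(uuvz\,(qy)\bigr), \\
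Juvz &\tows uuvz\,\bigl(q\,(vuvz)\bigr).
\end{align*}
Put $\overline{q}:=q[u:=E,\ v:=Z,\ z:=x]$, $\sigma:=ZEZx$ and $t:=EEZx\sigma$.
Since $\sigma\tows\overline{q}\sigma$, we have
\[
t \tows x\bigl(EEZx\,(\overline{q}\sigma)\bigr) \eqw xt, \qquad
JEZx \tows EEZx\,(\overline{q}\sigma) \eqw t.
\]
Thus $JEZ$ is a fixed-point combinator under $\eqw$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that the general form of Smullyan's question is undecidable, under weak, $\beta$-- and $\beta\eta$--equivalence.
This is so even when the only issue is whether fixed points can be chosen uniformly, as it is for $B$ and $M$.
Negative answers such as Imamura's therefore cannot all come from a single effective method.
At the other extreme, the question has a simple arithmetical answer as soon as $B$, $C$ and $I$ are present.

Our bases are large and artificial.
The invariant gives no information once $M$ is added, so it does not bear on the $\beta\eta$--version of the problem for $B$, $M$ and $I$ stated in~\cite{Ima26a}.
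Our fixed-point combinators also depend on conversion in both directions, so the proof does not cover the requirement $Yx\tows x(Yx)$.
We leave the following questions.

\begin{prob}
Is the strong fixed-point property decidable for finite bases containing $B$ and $M$?
Is it decidable for bases consisting of a single proper combinator?
\end{prob}

\end{document}
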